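\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=6.35in,textheight=9.15in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[Solvable automorphism groups: a short proof]{A Short Proof of the Linear Bound for Solvable Automorphism Groups of Function Fields over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/\F_q$ be a function field of genus $g\ge2$ and characteristic $p$. Stichtenoth, Xing and Xing showed that a solvable subgroup $G\le\Aut(F/\F_q)$ has order at most $C_q^{(\mathrm{sol})}(g-1)$, for an explicit constant of order $q^3$. We give a short proof by counting the branch points of one minimal normal subgroup. It does not use the classification of subgroups of $\PGL_2(\F_q)$, and it yields
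\[
   |G|\le24q^2(g-1),
\]
which implies their bound for every $q$. Their bounds for $p$-groups and $p$-solvable groups follow in the same way.

In two supplements, we lower the constant to $8q^{3/2}$ for $q\ge11$, and we show that for odd $q$ no linear bound holds for arbitrary groups.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, a function field of genus $g\ge2$ has at most $84(g-1)$ automorphisms, by a theorem of Hurwitz. Over an algebraically closed field of characteristic $p>0$, even solvable groups obey no linear bound. For odd $p$, solvable groups have order $O(g^{3/2})$ when the field is ordinary, by Korchm\'aros and Montanucci \cite{KM}, and more generally when it has positive $p$-rank, by Kazemifard \cite{Kaz}.

Ma and Xing \cite{MX} asked how automorphism groups grow when the constant field is a fixed finite field $\F_q$. For solvable groups this was answered by Stichtenoth, Xing and Xing \cite[Theorem~4.6]{SXX}: if $F/\F_q$ has genus $g\ge2$ and $G\le\Aut(F/\F_q)$ is solvable, then
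\begin{equation}\label{eq:SXX}
   |G|\le R_qD_q\,(g-1).
\end{equation}
Here $R_2=6$, $R_3=R_5=24$, and $R_q=q(q-1)$ otherwise. The factor $D_q$ equals $\max\{36,8q\}$, $12q$ or $\max\{36,2pq/(p-3)\}$ according as $p=2$, $p=3$ or $p\ge5$. For $q\ge4$ the product is at most $12q^2(q-1)$.

The purpose of this note is to give a simpler proof. We show in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
   |G|\le24q^2(g-1).
\end{equation}
Since $D_q\ge36$ and $R_q\ge2q^2/3$, this implies \eqref{eq:SXX} for every $q$. The same lemmas give the companion bound for $p$-groups \cite[Theorem~4.10]{SXX}; see Theorem~\ref{thm:p}.

The proof in \cite{SXX} follows a chief series to the first field of positive genus and refines that step into extensions of prime degree $\ell$. It applies Dickson's classification twice to the rational layers, treats the next layer by Artin--Schreier theory when $\ell=p$, and maximizes the result over $\ell$. We use only a minimal normal subgroup $A$ and the action of $G/A$ on the branch points of $F/F^A$. The Hurwitz formula bounds the number of these points, so it suffices to bound the stabilizer of one of them. The one exception is a rational field $F^A$ with a single branch point, and then $G$ itself fixes a rational place.

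The induction on a minimal normal subgroup and our treatment of an elliptic quotient occur in \cite[Section~3]{KM}. The closest argument is that of \cite[Section~4.1]{Kaz}, which also contains, for odd $p$, estimates essentially equivalent to Lemma~\ref{lem:key}(a). Both papers work over an algebraically closed field, under hypotheses that exclude the exceptional case, and go on to analyse the possible subgroups of $\PGL_2$. Our contribution is the observation that over $\F_q$ two elementary stabilizer bounds finish the proof at once, in every characteristic.

Section~\ref{sec:prelim} recalls standard facts, and Section~\ref{sec:upper} proves the bounds for solvable groups and $p$-groups. Section~\ref{sec:further} is not needed for these proofs. It treats $p$-solvable groups, sharpens the constant, and disproves the conjecture of \cite{SXX} on arbitrary groups. We do not revisit the asymptotic lower bounds of \cite{SXX}.

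\section{Preliminaries}\label{sec:prelim}

We fix a power $q$ of a prime $p$ and put $k=\overline{\F}_q$. Function fields over $\F_q$ have full constant field $\F_q$, and $F/\F_q$ has genus $g\ge2$. A \emph{point} of $K/\F_q$ is a place of $Kk$. Extending the constants to $k$ changes neither genera nor Galois groups. The points fixed by $\Gal(k/\F_q)$ are called \emph{rational}; they correspond to the places of degree one.

\subsection{Ramification theory}
Given $A\le\Aut(F/\F_q)$, we always write $K=F^A$, denote by $B$ the set of points of $K$ that ramify in $F$, and put $n=|B|$. The formulas of Hurwitz and Hilbert \cite[Theorems~3.4.13 and~3.8.7]{St09} state that
\begin{equation}\label{eq:H}
   \delta:=\frac{2g-2}{|A|}=2g_K-2+\sum_{b\in B}c_b,
   \qquad
   c_b=\frac1{e_b}\sum_{i\ge0}\bigl(|A_i|-1\bigr).
\end{equation}
Here $A_0\supseteq A_1\supseteq\cdots$ are the ramification groups at a point above $b$, and $e_b=|A_0|$. The group $A_1$ is the unique Sylow $p$-subgroup of $A_0$, and $A_0/A_1$ is cyclic \cite[Proposition~3.8.5]{St09}. Thus $c_b=1-1/e_b$ if $p\nmid|A|$, and $c_b\ge2-2/e_b$ if $A$ is a $p$-group. In all cases $c_b\ge1/2$, so
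\begin{equation}\label{eq:n}
   n|A|\le4(g-1)-4(g_K-1)|A|.
\end{equation}
Since $\delta>0$, we have $n\ge1$ whenever $g_K\le1$.

\subsection{Point stabilizers}

\begin{lemma}\label{lem:orbit}
Let $H\le\Aut(K/\F_q)$ preserve a set of $n\ge1$ points. Then $|H|\le24n$ if $g_K=1$, and $|H|\le q^2n$ if $g_K=0$.
\end{lemma}

\begin{proof}
It suffices to bound the stabilizer of a point. An elliptic curve has at most $24$ automorphisms fixing its origin \cite[Theorem~III.10.1]{Sil}. If $g_K=0$, then $K=\F_q(x)$, and $\Aut(K/\F_q)=\PGL_2(\F_q)$ has order less than $q^3$. Every orbit of this group on $k\cup\{\infty\}$ contains a coset of $\F_q$, so every stabilizer has order less than $q^2$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $G\le\Aut(F/\F_q)$ fix a place $Q$ of degree one, and let $G_2$ be its second ramification group at $Q$. Then $|G_2|\le2g+1$, and $[G:G_2]$ divides $q(q-1)$.
\end{lemma}

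\begin{proof}
By definition, $G_2$ is the kernel of the action of $G$ on $\mathcal O_Q/Q^3\cong\F_q[t]/(t^3)$. This algebra has exactly $q(q-1)$ automorphisms, namely $t\mapsto\alpha t+\beta t^2$ with $\alpha\ne0$. Formula \eqref{eq:H} with $A=G_2$ gives $2g-2\ge-2|G_2|+3(|G_2|-1)=|G_2|-3$.
\end{proof}

\section{Upper bounds for solvable groups and \texorpdfstring{$p$}{p}-groups}\label{sec:upper}

\subsection{Solvable subgroups}

\begin{lemma}\label{lem:key}
Let $A\le\Aut(F/\F_q)$ be a $p$-group or an elementary abelian group.
\begin{enumerate}
\item[(a)] If $(g_K,n)\ne(0,1)$, then $|A|\le5(g-1)$.
\item[(b)] If $(g_K,n)=(0,1)$, then $A$ is a $p$-group and exactly one point of $F$ is ramified over $K$. This point is rational, and the normalizer of $A$ in $\Aut(F/\F_q)$ fixes it.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (a) says that $\delta\ge2/5$. If $g_K\ge1$, then $\delta\ge1/2$ by \eqref{eq:H}. So let $g_K=0$.

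If $A$ has prime exponent $\ell\ne p$, then $\delta=n(1-1/\ell)-2$. As $\delta>0$, we have $n\ge5$ for $\ell=2$, $n\ge4$ for $\ell=3$, and $n\ge3$ for $\ell\ge5$. In each case $\delta\ge2/5$.

Now let $A$ be a $p$-group, and write $\delta=(n-2)+\sum_b(c_b-1)$. Suppose that $n\ge2$. For odd $p$ we have $c_b-1\ge1/3$, so $\delta\ge2/3$. For $p=2$, each $c_b-1$ is either $0$ or at least $1/2$: it is a nonnegative multiple of $1/2$ if $e_b=2$, and at least $1-2/e_b\ge1/2$ otherwise. Hence $\delta>0$ forces $\delta\ge1/2$.

Suppose that $n=1$. If an inertia group above the branch point were a proper subgroup of $A$, it would lie, with all its conjugates, in a normal subgroup $M$ of index $p$. Then $F^M/K$ would be unramified, and $F^M$ would have genus $1-p<0$. So the branch point is totally ramified. The set of ramified points of $F$ therefore has one element, and it is stable under $\Gal(k/\F_q)$ and under the normalizer of $A$.
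\end{proof}

\begin{theorem}\label{thm:main}
Every solvable subgroup $G\le\Aut(F/\F_q)$ satisfies $|G|\le24q^2(g-1)$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, and may assume $G\ne1$. Let $A$ be a minimal normal subgroup of $G$. Since $G$ is solvable, $A$ is elementary abelian. The group $H=G/A$ acts faithfully on $K=F^A$ and preserves $B$.

If $g_K\ge2$, then induction and \eqref{eq:n} give $|G|\le24q^2(g_K-1)|A|\le24q^2(g-1)$.

If $g_K=1$, then Lemma~\ref{lem:orbit} and \eqref{eq:n} give $|G|\le24n|A|\le96(g-1)\le24q^2(g-1)$.

If $g_K=0$ and $n\ge2$, then Lemma~\ref{lem:orbit}, \eqref{eq:n} and Lemma~\ref{lem:key}(a) give
\[
   |G|\le q^2n|A|\le q^2\bigl(4(g-1)+4|A|\bigr)\le24q^2(g-1).
\]

If $g_K=0$ and $n=1$, then $G$ fixes a place of degree one by Lemma~\ref{lem:key}(b). Lemma~\ref{lem:fixed} gives $|G|\le q(q-1)(2g+1)\le5q^2(g-1)$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-subgroups}
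Put $\kappa_2=4$, $\kappa_3=3$, and $\kappa_p=2p/(p-3)$ for $p\ge5$. The constant in \cite[Theorem~4.10]{SXX} is $\kappa_pq$ for $p\ne3$ and $9q/2$ for $p=3$.

\begin{theorem}\label{thm:p}
Every $p$-subgroup $P\le\Aut(F/\F_q)$ satisfies $|P|\le\kappa_pq(g-1)\le5q(g-1)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} with $A=P$. In case (a) we are done, since $\kappa_pq\ge5$. In case (b), Lemma~\ref{lem:fixed} gives $|P|\le qw$, where $w=|P_2|\le2g+1$ is a power of $p$. If $w\le4$, then $w\le\kappa_p\le\kappa_p(g-1)$. Otherwise $w$ is at least $8$, $9$ or $p$, according as $p=2$, $p=3$ or $p\ge5$. Then $w/(g-1)\le2w/(w-3)\le\kappa_p$.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{\texorpdfstring{$p$}{p}-solvable groups}
Recall that $G$ is $p$-solvable when every chief factor is a $p$-group or has order prime to $p$. Since $R_q\ge6$, the next theorem implies the bound $R_q\max\{84,D_q\}(g-1)$ of \cite[Theorem~6.5]{SXX}.

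\begin{theorem}
Every $p$-solvable $G\le\Aut(F/\F_q)$ satisfies $|G|\le\max\{504,24q^2\}(g-1)$.
\end{theorem}

\begin{proof}
Repeat the induction of Theorem~\ref{thm:main} with this constant. The only new case is $g_K=0$ and $p\nmid|A|$. Then $\delta=-2+\sum_b(1-1/e_b)>0$, so $n\ge3$. If $n\ge5$, then $\delta\ge1/2$, so $|A|\le5(g-1)$ and we conclude as before. If $n=3$ or $4$, then $|H|\le n!$, because $H$ acts faithfully on $B$. As in the classical Hurwitz bound, the least positive values of $\delta$ are $1/42$ and $1/6$, for the indices $(2,3,7)$ and $(2,2,2,3)$. Hence $|G|/(g-1)=2|H|/\delta$ is at most $504$ or $288$, respectively.
\end{proof}

\subsection{The order of the best constant}
To improve \eqref{eq:main} we use two deeper classical results.
\begin{enumerate}
\item[(D)] A solvable subgroup of $\PGL_2(\F_q)$ fixes a rational point or has order at most $\max\{2(q+1),24\}$. This follows from Dickson's list \cite[Theorem~A.8]{HKT}.
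\item[(S)] Let $G_1\supseteq G_2$ be the first and second ramification groups of $G$ at a point $Q$, and let $w=|G_2|$. If $F^{G_1}$ has genus zero and $Q$ is the only point ramified over it, then $w\ge2$ and $|G_1|\le4wg^2/(w-1)^2$. This is due to Stichtenoth \cite[Satz~1]{St73}; see also \cite[Theorem~1.2]{GK}.
\end{enumerate}

\begin{theorem}\label{thm:sharp}
For $q\ge11$, every solvable $G\le\Aut(F/\F_q)$ satisfies $|G|\le8q^{3/2}(g-1)$.
\end{theorem}

\begin{proof}
We have $96\le24(q+1)\le8q^{3/2}$. So in the induction of Theorem~\ref{thm:main} only the case $g_K=0$ needs attention.

Let $n\ge2$. If $H$ fixes a rational point, place it at $\infty$ and choose $b\in B\setminus\{\infty\}$. The stabilizer of $b$ in $H$ contains no nontrivial translation, so $|H|\le(q-1)n$. Otherwise $|H|\le2(q+1)\le(q+1)n$ by (D). In both cases $|G|\le(q+1)n|A|\le24(q+1)(g-1)$.

Let $n=1$. By Lemma~\ref{lem:key}(b), $G$ fixes the ramified point $Q$, we have $A\le G_1$, and we may take $B=\{\infty\}$. The $p$-group $G_1/A$ acts on $K$ by translations, hence freely away from $\infty$. So (S) applies. Multiplying its inequality by the bound $|G_1|\le qw$ from Lemma~\ref{lem:fixed} gives
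\[
   |G_1|\le\frac{2w}{w-1}\,g\sqrt q\le8\sqrt q\,(g-1).
\]
Finally $[G:G_1]\le q-1$, again by Lemma~\ref{lem:fixed}.
\end{proof}

For $q=r^2$ with $r\ge3$, the stabilizer of a rational place of the Hermitian function field is solvable, and $|G|/(g-1)=2r^3(r-1)/(r-2)>2q^{3/2}$. By \cite[Theorem~5.6]{SXX}, ratios at least this large occur in arbitrarily large genus. For square $q$, Theorem~\ref{thm:sharp} is therefore optimal up to a factor of $4$.

\subsection{Arbitrary groups}
It is conjectured in \cite[Conjecture~7.1]{SXX} that $|\Aut(F/\F_q)|/(g-1)$ is bounded for each $q$. This fails for every odd $q$. Extensions with symmetric or alternating group and few branch points go back to Abhyankar \cite{Ab}; see also \cite{BEF}. We need only compute the genus of one such family.

\begin{proposition}\label{prop:counter}
Let $q$ be odd, let $m\ge7$ be a power of $p$, and let $F$ be the splitting field of $f(Z)=Z^m-x(1+Z)^2$ over $\F_q(x)$. Then $F$ has full constant field $\F_q$ and genus $g\ge2$, and
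\[
   |\Aut(F/\F_q)|\ge m!>2m(g-1).
\]
\end{proposition}

\begin{proof}
Let $z$ be a root of $f$, and let $\Gamma\le S_m$ be the Galois group of $f$ over $k(x)$. We have $x=z^m/(1+z)^2$ and $dx/dz=-2z^m/(1+z)^3$, so the only branch points are $0$ and $\infty$. Above $\infty$ the ramification indices in $k(z)$ are $2$ and $m-2$. The inertia group in $\Gamma$ is therefore tame, generated by an element of cycle type $(2,m-2)$. As $m$ is odd, it has order $2(m-2)$ and contains a transposition.

The point $0$ is totally ramified in $k(z)$. The map $u\mapsto(u^m(1+z)^2-1)/(2z)$ is a $z$-adic contraction of $1+zk[[z]]$, so it has a fixed point $u$. Then $y=zu$ is a prime element of $k((z))$, and $y^m-2xy-x=0$. The conjugates of $y$ over $k((x))$ are the elements $y+as$, where $a\in\F_m$ and $s^{m-1}=2x$. Thus the Galois closure of $k((z))/k((x))$ is the Artin--Schreier extension
\[
   k((s))(v),\qquad v=y/s,\qquad v^m-v=\frac1{2s}
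\]
of $k((s))$. Over $k((x))$ it has degree $m(m-1)$ and different exponent $2(m-1)+m(m-2)=m^2-2$. Its Galois group is the full affine group of $\F_m$. This group is doubly transitive on the $m$ embeddings of $k((z))$, and hence on the roots of $f$.

Being doubly transitive and containing a transposition, $\Gamma$ equals $S_m$. So the Galois group over $\F_q(x)$ is also $S_m$, and $F$ has full constant field $\F_q$. The Hurwitz formula gives
\[
   \frac{2g-2}{m!}=-2+\frac{m^2-2}{m(m-1)}+1-\frac1{2(m-2)}
   =\frac{m-2}{m(m-1)}-\frac1{2(m-2)}.
\]
For $m\ge7$ this lies strictly between $0$ and $1/m$.
\end{proof}

\section{Conclusion}

In the proof of Theorem~\ref{thm:main}, the size of the constant field enters only through two point stabilizers, those of Lemmas~\ref{lem:orbit} and~\ref{lem:fixed}. Solvability serves only to supply an elementary abelian normal subgroup at each step. Proposition~\ref{prop:counter} shows that some hypothesis on the group is necessary, at least for odd $q$. We have not determined whether $q^{3/2}$ is the correct order of the best constant for solvable groups when $q$ is not a square.

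\end{document}
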